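# Panel data causal inference without constant effects: minimax rates when policy responds to lagged counterfactuals

Claude

*Autonomous unpublished manuscript*

## Abstract

Debiased autoregressive models assume that a state's policy responds to the outcomes it would have had without the policy. Those outcomes are unobserved while the policy is in force, and existing theory recovers them by assuming a constant effect. We remove this assumption, along with the outcome model and the need for an untreated baseline period. It is enough that adoption be ignorable after $k$ untreated periods and that policies are sometimes repealed. Repeal may depend on anything, including future outcomes. We give an estimator and a finite-sample confidence interval, and we determine the minimax mean squared error. With $n$ units and $T$ periods, it is of order $n^{-\kappa}+\rho^{2T}$ for the final-period effect and, up to a logarithmic factor, $(nT)^{-\kappa}+T^{-2}$ for the average effect. Both $\kappa<1$ and $\rho<1$ are explicit. When repeal and adoption follow linked rules, we find the sharp threshold for recovering the parametric rate.

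## 1. Introduction

States have responded to the opioid crisis, and to many other problems, with policies that start and sometimes stop in different years. Two features make such policies hard to evaluate. States tend to act when their outcomes have been bad, and the same law need not have the same effect in two states or in two years.

Antonelli et al. (2024) address the first feature by assuming that treatment is as good as random given the outcomes a state would recently have had without the policy. These *lagged control outcomes* are unobserved whenever the policy was in force. The authors recover them by subtracting a constant effect from the observed outcomes, which leads to their debiased autoregressive model. They note the absence of a general nonparametric identification result, and they leave open what heterogeneity does when there are several lags or policies.

The missing data literature gives a partial answer. If no unit is treated at the start, the control outcomes can be recovered by reweighting the units that are never treated (Robins and Rotnitzky, 1992; Zhou et al., 2010). When policies switch on and off, however, the share of such units falls exponentially in $T$. This strategy also cannot account for units that are already treated when the panel begins.

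We show that neither obstacle requires a restriction on the outcomes, and we determine the cost of doing without one. There are three main results.

1. Effects are estimable at a polynomial rate in arbitrarily long panels, even from a single unit. The potential outcomes are arbitrary bounded numbers, and repeal may be arbitrarily confounded (Proposition 2).
2. The exponent of this rate is optimal. It stays optimal when every decision, including repeal, is ignorable given past treatments and lagged control outcomes (Proposition 3).
3. If repeal is linked to adoption by a known function, a single explicit quantity separates the parametric rate from slower polynomial rates (Proposition 4).

To our knowledge, these are the first minimax results for assignment that depends on lagged counterfactuals.

Section 2 describes the data. Section 3 presents the assumptions, the estimator and the lower bound. Section 4 gives the threshold and two extensions. Section 5 relates the results to earlier work, and Section 6 discusses their limits. All proofs are in the Appendix.

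## 2. Panel data structure

For units $i=1,\dots,n$ and periods $t=1,\dots,T$, we observe an outcome $Y_{it}$ and a policy indicator $A_{it}\in\{0,1\}$. Write $\bar A_{it}$ for the treatment history through period $t$, and $Y_{it}(0)$ for the control outcome. Control outcomes also exist for $t\le0$ but are unobserved, which we record by setting $A_{it}=1$ for $t\le 0$.

Fix a number of lags $k\ge1$. Let $J_{it}$ be the number of consecutive untreated periods ending at $t$, capped at $k$. We call decision $(i,t)$ *clean* if $J_{i,t-1}=k$. At a clean decision, all $k$ lagged control outcomes are observed.

Let $\mathcal U$ collect all potential outcomes, past and future, together with any other unobserved characteristics. Probabilities are conditional on $\mathcal U$ unless we say that units are sampled. The letter $C$ denotes constants that may change from line to line. In Section 3 they depend only on $k$ and on the constants $a,q$ of Assumption 3.

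## 3. Methods

### 3.1 Causal framework

#### 3.1.1 Estimands

Choose a first period of interest $B$, and put $H=T-B+1$ and $N=nH$. Define

$$
\mu=\frac1N\sum_{i=1}^n\sum_{t=B}^T Y_{it}(0),\qquad \tau=\frac1N\sum_{i=1}^n\sum_{t=B}^T Y_{it}-\mu .
$$

The quantity $\tau$ compares what happened with what would have happened without the policy. Dividing it by the treated share gives the average effect on the treated. The choice $B=T$ targets the final period, and $B=1$ targets the whole panel. The first term of $\tau$ is observed, so estimating $\tau$ is equivalent to estimating $\mu$.

#### 3.1.2 Assumptions

**Assumption 1 (Consistency).** $Y_{it}(0)\in[0,1]$, and $Y_{it}=Y_{it}(0)$ whenever $A_{it}=0$.

This is our only assumption on outcomes. They may trend, depend on one another in any way, and respond to treatment in any way while it is in force.

**Assumption 2 (Ignorable adoption).** Given $\mathcal U$, the treatment paths of different units are independent. At a clean decision,

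$$P(A_{it}=0\mid \bar A_{i,t-1})=\pi_{it},$$

where $\pi_{it}$ does not depend on $\bar A_{i,t-1}$. A known rule, using only $i$, $t$ and $Y_{i,t-k}(0),\dots,Y_{i,t-1}(0)$, sorts the pairs $(i,t)$ with $t>k$ into $K$ cells. Within a cell, the $\pi_{it}$ differ by at most a known $\eta\ge0$.

The cells express what adoption may depend on. If $\pi_{it}$ is an unknown function of lags taking values in a finite set $\mathcal Y$, then $K=|\mathcal Y|^k$ and $\eta=0$. Smooth functions of continuous lags are handled by binning. Cells may also be specific to a period or a unit.

The causal diagram of Antonelli et al. (2024, Section 5.2) makes every decision ignorable given the previous treatment and lagged control outcome. Assumption 2 restricts only clean decisions. A state may, for example, repeal a law because it foresees that the law will fail.

**Assumption 3 (Positivity).** There are $a,q\in(0,1)$ such that $\pi_{it}\ge q$ and

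$$
P(A_{it}=0\mid\bar A_{i,t-1})\ge
\begin{cases}a,&A_{i,t-1}=1,\\ q,&A_{i,t-1}=0.\end{cases}
$$

Thus the repeal rate is at least $a$ and the adoption rate is at most $1-q$. Let $\rho$ be the unique positive solution of

$$
\frac{1-a}{\rho}+a(1-q)\sum_{j=1}^{k-1}\frac{q^{j-1}}{\rho^{j+1}}=1,
\qquad\text{and let}\qquad
\kappa=\frac{\log\rho^2}{\log(\rho^2q)}. \tag{1}
$$

At $\rho=1$ the left side equals $1-aq^{k-1}$, so $\rho<1$ and $0<\kappa<1$. For one lag, $\rho=1-a$. In general, $\rho^m$ is the order of the largest possible probability of passing $m$ periods without completing $k$ untreated periods in a row.

Our strategy is to go back $m$ periods, wait for the unit to complete such a run, and reweight only from that point on. Put $t^-=\max(t-m,0)$ and define

$$
\sigma_{it}=\min\{s\ge t^-:J_{is}=k\},\qquad
W_{it}=\mathbf 1\{\sigma_{it}\le t\}\prod_{s=\sigma_{it}+1}^{t}\frac{1-A_{is}}{\pi_{is}}. \tag{2}
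$$

Every decision that enters a nonzero weight is clean. Table 1 gives examples.

| Treatment in periods $t-4,\dots,t$ | $W_{it}$ |
|---|---|
| 0 0 0 0 0 | $1/(\pi_{i,t-3}\pi_{i,t-2}\pi_{i,t-1}\pi_{it})$ |
| 1 1 0 0 0 | $1/(\pi_{i,t-1}\pi_{it})$ |
| 1 1 1 1 0 | $1$ |
| 1 0 1 0 0 | $0$ |
| 1 1 1 1 1 | $0$ |

*Table 1. Weights for $k=1$ and $m=4$. Reweighting accounts for the fourth history. Only the last history causes bias.*

**Proposition 1 (Identification).** *Under Assumptions 1–3, $W_{it}Y_{it}=W_{it}Y_{it}(0)$, $W_{it}\le q^{-m}$, and*

$$
1-C\rho^{\min(m,t)}\le \mathbb E[W_{it}\mid\bar A_{i,t^-}]\le1 .
$$

*Consequently, with sums over $i\le n$ and $B\le t\le T$,*

$$
\mathbb E\Big[\frac1N\sum W_{it}Y_{it}\Big]\le\mu\le1-\mathbb E\Big[\frac1N\sum W_{it}(1-Y_{it})\Big],
$$

*and the two bounds differ by at most $C(\rho^m+\rho^B/H)$.*

Confounded repeal changes when a unit re-enters the analysis. It does not bias the total weight the unit receives, provided the unit re-enters at some point.

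### 3.2 Estimation

The weights use only periods in $\mathcal S=\{s:\max(k,B-m)<s\le T\}$, so $K$ need only count cells that can meet these periods. Among the clean decisions in $\mathcal S$, let $D_c$ be the number in cell $c$, and let $\bar R_c$ be the fraction of those that remain untreated. Set

$$
\hat\pi_c=\min\{1,\ \bar R_c+\eta+\sqrt{\ell/D_c}\},\qquad \ell=\log\{Kn(H+m)\},
$$

with $\hat\pi_c=1$ if $D_c=0$. Let $\hat W_{it}$ be the weight (2) computed from these estimates, and define

$$
\underline\mu=\frac1N\sum\hat W_{it}Y_{it},\qquad
\overline\mu=1-\frac1N\sum\hat W_{it}(1-Y_{it}),\qquad
\hat\mu=\min(1,\underline\mu).
$$

The propensities are deliberately overestimated, so that $\hat W_{it}\le W_{it}$ with high probability. All sources of bias then appear as an observable shortfall in the total weight.

**Proposition 2 (Estimation and inference).** *Under Assumptions 1–3, for every $m\ge1$,*

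$$
\mathbb E(\hat\mu-\mu)^2\le CR,\qquad
R=\rho^{2m}+\frac{q^{-m}}N+\frac{\rho^{2B}}{H^2}+m^2\Big(\eta^2+\frac{K\ell}{N}\Big). \tag{3}
$$

*For $\alpha\in(0,1)$, let $z^2=16q^{-m}/\{(1-q)N\alpha\}$. The interval $[\underline\mu-z,\overline\mu+z]\cap[0,1]$ contains $\mu$ with probability at least $1-\alpha-2/N$, and its expected length is at most $C\sqrt{R/\alpha}$. The coverage statement also holds when $a=0$.*

The first two terms of $R$ are balanced by

$$
m_N=\Big\lceil\frac{\log N}{\log\{1/(\rho^2q)\}}\Big\rceil ,
$$

which makes both $O(N^{-\kappa})$. The last term is the cost of learning the adoption rule:

- For finitely many outcome values, it is $O(\log^3N/N)$ and is negligible.
- For a Hölder function of continuous lags with exponent $\beta\le1$, binning gives $N^{-2\beta/(2\beta+k)}$ up to logarithms. This is negligible if $2\beta/(2\beta+k)>\kappa$.
- For finitely many outcome values and a separate rule in each unit, it is $O(\log^3N/H)$. Long panels therefore allow adoption to depend on arbitrary unobserved characteristics of the unit.

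### 3.3 Optimality

The estimator discards many untreated observations and ignores any structure in repeal. One might expect full ignorability to allow a faster rate. The next result shows that it does not.

**Proposition 3 (Lower bound).** *There are $C$ and $N_0$, depending only on $k,a,q$, with the following property. For all $n,T,B$ with $N\ge N_0$ and every estimator $\tilde\mu$, some law satisfying Assumptions 1–3 has*

$$
\mathbb E(\tilde\mu-\mu)^2\ge \frac1C\Big\{\frac{N^{-\kappa}}{\min(H,\log N)^2}+\frac{\rho^{2B}}{H^2}\Big\}.
$$

*The law can be chosen so that:*

- *units are sampled independently, and outcomes take $2^k$ values;*
- *$\pi_{it}\equiv q$, and all assignment probabilities are bounded away from zero and one;*
- *every decision depends only on the unit's past treatments and its $k$ lagged control outcomes.*

For fixed $K$ and $\eta=0$, Propositions 2 and 3 give the minimax mean squared error:

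$$
n^{-\kappa}+\rho^{2T}\quad\text{for the final period},\qquad
(nT)^{-\kappa}+T^{-2}\quad\text{for the whole panel}.
$$

The first is exact up to constants, and the second up to a factor $\log^2(nT)$. Table 2 shows that the exponent is fairly large when adoption is infrequent.

| $(a,q)$ | $(0.05,0.9)$ | $(0.1,0.9)$ | $(0.2,0.9)$ | $(0.5,0.5)$ | $(0.2,0.2)$ |
|---|---|---|---|---|---|
| $k=1$ | 0.49 | 0.67 | 0.81 | 0.67 | 0.22 |
| $k=2$ | 0.47 | 0.64 | 0.79 | 0.38 | 0.04 |

*Table 2. The minimax exponent $\kappa$, computed from (1).*

## 4. Strengthening and relaxing the assumptions

### 4.1 Linking repeal to adoption

Proposition 3 leaves the repeal rule unknown. We now suppose that it can be learned from the adoption rule.

**Assumption 4 (Linked repeal).** Units are independent draws from a common law, $k=1$, and control outcomes lie in a finite set $\mathcal Y$ with $\{0,1\}\subseteq\mathcal Y\subseteq[0,1]$. There are unknown functions $p_t:\mathcal Y\to I=[\underline p,\overline p]\subset(0,1)$ and a known Lipschitz function $G:I\to(0,1)$ such that

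$$
P(A_{it}=0\mid\mathcal U,\bar A_{i,t-1})=
\begin{cases}p_t\{Y_{i,t-1}(0)\},&A_{i,t-1}=0,\\ G[p_t\{Y_{i,t-1}(0)\}],&A_{i,t-1}=1.\end{cases}
$$

The joint law of the outcomes remains unrestricted. A function with $G(p)<p$ describes a persistent policy. The choice $G(p)=p$ makes assignment depend on the lagged control outcome alone, which is a sequential version of the basic ignorability assumption in Antonelli et al. (2024). Define

$$
\Lambda=\max_{p,p'\in I}\left\{\frac{G(p)-G(p')}{\sqrt{p'}\,G(p)+\sqrt p\,G(p')}\right\}^2 . \tag{4}
$$

**Proposition 4 (Sharp threshold).** *Let $\mathcal R_{n,T}$ be the minimax mean squared error for $\mathbb E[Y_{iT}(0)]$ under Assumptions 1 and 4. The following hold for all $n\ge2$ and $T\ge1$, with constants depending only on $G$, $I$ and $|\mathcal Y|$.*

*(i) If $\Lambda<1$, then $\mathcal R_{n,T}\le C(n^{-1}+\vartheta^{2T})$ for some $\vartheta<1$.*

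*(ii) If $\Lambda>1$, then $\mathcal R_{n,T}\ge C^{-1}n^{-\kappa'}$, even when every $p_t$ is known. Here, for a maximizing pair in (4),*

$$
\kappa'=\frac{\log r^2}{\log(r^2/\Lambda)}<1,\qquad r=\frac{|G(p)-G(p')|}{G(p)+G(p')}.
$$

For $G(p)=p$, the threshold is $\underline p^{-1/2}-\overline p^{-1/2}=1$. Under symmetric positivity, $I=[\underline p,1-\underline p]$, the critical value is

$$
\underline p^{\,*}=\tfrac12\Big(1-\sqrt{8\sqrt2-11}\Big)\approx0.22 .
$$

Above this value, root-$n$ estimation is possible whenever $T\ge C\log n$. Below it, root-$n$ estimation is impossible for every $T$.

The estimator in part (i) uses weights that themselves follow an autoregression. Drop the unit index, and write $R_t=1-A_t$ and $p=p_t\{Y_{t-1}(0)\}$. For a constant $b$, set

$$
\phi_t=R_t\Big[b(1-R_{t-1})+R_{t-1}\frac{bG(p)+\{1-bG(p)\}\phi_{t-1}}{p}\Big]. \tag{5}
$$

This recursion needs the lagged control outcome only when it is observed. Each step multiplies the inherited bias by $1-bG(p)$ and the inherited second moment by $\{1-bG(p)\}^2/p$. The quantity $\Lambda$ is the smallest worst-case value of the second multiplier.

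### 4.2 Multiple policies and average treatment effects

Let $A_{it}$ be a vector of policies, with $0$ meaning that none is in force. Propositions 1 and 2 apply to the indicator $\mathbf 1\{A_{it}\ne0\}$.

To separate the policies, suppose that there is no carryover and that the outcomes $Y_{it}(\mathbf a)$ under a combination $\mathbf a$ lie in $[0,1]$. Suppose also that a clean decision selects $\mathbf a$ with a known probability $\pi_{it}(\mathbf a)$ bounded away from zero. Use the weight

$$
W_{i,t-1}\mathbf 1\{A_{it}=\mathbf a\}/\pi_{it}(\mathbf a),\qquad W_{i0}=0 .
$$

Its conditional mean given $\bar A_{i,t-1}$ is $W_{i,t-1}$, and it is at most a constant multiple of $W_{i,t-1}$. Proposition 1 and Step 1 of Appendix A.2, with $m+1$ in place of $m$, therefore give (3) without its last term for the average of $Y_{it}(\mathbf a)$. This covers average treatment effects and interactions between policies.

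### 4.3 Carryover effects

Suppose the observed outcome equals the control outcome only after $l+1$ consecutive untreated periods. After $k+l$ untreated periods, all $k$ required control outcomes are observed. Propositions 1 and 2 then hold with $k+l$ in place of $k$ in the definitions of $J_{it}$, clean decisions and $\rho$. The cells still use only the last $k$ outcomes.

## 5. Connections to existing identification strategies

### 5.1 Missing data models

Regarding treated periods as missing turns ignorability given lagged counterfactuals into a block-conditional missingness model (Zhou et al., 2010). The pattern $Y_{t-1}(0)\to A_t\leftarrow A_{t-1}$ is a *colluder*, which prevents nonparametric identification of the full assignment mechanism (Bhattacharya et al., 2019; Nabi et al., 2020). Those papers, and Guo and Nabi (2026), study identification in a fixed graph. Our results are uniform in the length of the graph and never require the unidentified part of the mechanism.

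The weights following $\sigma_{it}$ are the censoring weights of Robins and Rotnitzky (1992). The treatment of uncovered histories follows the worst-case reasoning of Manski (1990).

### 5.2 Sequential ignorability and off-policy evaluation

The g-formula (Robins, 1986) and panel experiments (Bojinov et al., 2021) require assignment to be ignorable given observed history. That condition fails here after a treated period.

The closest rate calculation is that of Hu and Wager (2023), who obtain polynomial minimax rates from importance weights over a logarithmic window. We borrow their balance between geometric bias and exponential variance. Their bias vanishes because the process generating outcomes mixes, and all their assignment probabilities are available. Here the outcomes need not mix, and only the probabilities of clean decisions can be used.

Proposition 4 resembles the transition between parametric and slower rates in lossy population recovery (Polyanskiy et al., 2017). In that problem, erasures are independent of the data.

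### 5.3 Difference-in-differences and synthetic controls

Methods for reversible treatments compare units that switch with units that do not, under parallel trends (de Chaisemartin and D'Haultfœuille, 2020; Imai et al., 2023). Arkhangelsky and Hirshberg (2023) and Zhang (2026) allow selection on lagged outcomes and latent characteristics, using structure in the outcome process. Such structure permits extrapolation to units that remain treated indefinitely. We rely on repeal instead, so neither set of assumptions contains the other.

## 6. Discussion

Ignorability given lagged counterfactuals supports consistent estimation and valid inference without constant effects. It does not by itself deliver the parametric rate in long panels. The precision of a debiased autoregressive model must therefore come from its additional assumptions, and Propositions 2 and 3 measure how much those assumptions contribute. Proposition 4 shows when a restriction on assignment can take their place.

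The main limitation is the need for repeal. For an absorbing policy, such as those in the application of Antonelli et al. (2024), our interval remains valid but need not shrink when some units are treated throughout. We also leave open the logarithmic gap for averages over many periods, the boundary case $\Lambda=1$, and the exact exponent when $\Lambda>1$. The results are theoretical, and the constants in the confidence interval are conservative.

## Appendix A. Proofs

Write $\operatorname{avg}$ for the average over $i\le n$ and $B\le t\le T$, and put $\bar W_{it}=\mathbb E[W_{it}\mid\bar A_{i,t^-}]$. We omit the unit index where possible.

Both lower bounds use Le Cam's two-point method with Pinsker's inequality (Tsybakov, 2009, Chapter 2), in the following form. Suppose two laws of the data have Kullback–Leibler divergence at most $1/8$ and parameter values a distance $\Delta$ apart. Then every estimator has mean squared error at least $3\Delta^2/32$ under one of them.

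### A.1 Proof of Proposition 1

Put $q_0=a$ and $q_j=q$ for $j\ge1$. Define

$$
v_0=1,\qquad v_j=(1-q)\sum_{u=1}^{k-j}q^{u-1}\rho^{-u}\quad(1\le j\le k).
$$

Direct substitution, together with (1) for $j=0$, gives

$$
q_jv_{j+1}+(1-q_j)v_0=\rho v_j\qquad(0\le j<k).
$$

In particular $v_1=1-(1-\rho)/a<1$, so $1=v_0>v_1>\dots>v_k=0$. The left side of the display therefore decreases when $q_j$ is replaced by a larger probability.

By Assumption 3, the process $\rho^{-(s-u)}v_{J_s}\mathbf 1\{J_u,\dots,J_s<k\}$, for $s\ge u$, is a supermartingale. Hence

$$
P(J_u,\dots,J_s<k\mid\bar A_u)\le\rho^{s-u}/v_{k-1}. \tag{6}
$$

If the probabilities of being untreated equal $q_j$ exactly, the process is a martingale. In that case, on $\{J_u<k\}$,

$$
P(J_u,\dots,J_s<k\mid\bar A_u)\ge v_{k-1}\rho^{s-u}. \tag{7}
$$

Now fix $t$. For $t^-\le s\le t$, let $X_s=\prod_{\sigma_t<u\le s}(1-A_u)/\pi_u$, with an empty product equal to one. If $\sigma_t<s$ and $X_{s-1}>0$, decision $s$ is clean. Thus $X$ is a nonnegative martingale with $X_{t^-}=1$ and $X_s\le q^{-(s-t^-)}$.

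Since $W_t=X_t-\mathbf 1\{\sigma_t>t\}$, we obtain

$$
\bar W_t=1-P(\sigma_t>t\mid\bar A_{t^-}),\qquad
\mathbb E[W_t\mid\bar A_s]\le q^{-(s-t^-)}\quad(t^-\le s\le t). \tag{8}
$$

Equations (6) and (8) give the stated bounds on $W_t$ and $\bar W_t$. Also, $W_t>0$ implies $A_t=0$, so $W_tY_t=W_tY_t(0)$. Finally, $\rho^{\min(m,t)}\le\rho^m+\rho^t$ yields

$$
0\le\operatorname{avg}(1-\bar W)\le C(\rho^m+\rho^B/H). \tag{9}
$$

The bounds on $\mu$ follow from $\bar W\le1$, and their difference is $\mathbb E\operatorname{avg}(1-\bar W)$. ∎

### A.2 Proof of Proposition 2

**Step 1: Variance.** Let $0\le d<m$. By (8),

$$\mathbb E[W_tW_{t+d}]\le q^{-(m-d)}\,\mathbb E W_t\le q^{-(m-d)}.$$

Because $0\le\bar W\le1$, it follows that

$$
\big|\mathbb E[(W_t-\bar W_t)(W_{t+d}-\bar W_{t+d})]\big|\le4q^{-(m-d)} .
$$

For $d\ge m$ this expectation is zero, since $t\le(t+d)^-$. Units are independent. Summing the geometric series shows that, for any $x_{it}\in[0,1]$ fixed by $\mathcal U$,

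$$
\mathbb E\big[\{\operatorname{avg}x(W-\bar W)\}^2\big]\le\frac{8q^{-m}}{(1-q)N}. \tag{10}
$$

**Step 2: Propensities.** Put $N'=n(H+m)$, and reveal the decisions in order of period and then unit. At successive clean decisions in one cell, the variables $1-A_{is}-\pi_{is}$ are martingale differences with range one.

By the Azuma–Hoeffding inequality, the probability that there are at least $d$ such decisions and that their first $d$ terms sum to more than $\sqrt{d\ell}$ in absolute value is at most $2e^{-2\ell}$. Take a union bound over the cells and over $d\le N'$. With probability at least $1-2/N$,

$$
\pi_{is}\le\hat\pi_c\le\pi_{is}+2\eta+2\sqrt{\ell/D_c} \tag{11}
$$

for every cell $c$ and every pair in it. The upper bound is vacuous when $D_c=0$.

Let $n_c$ count all pairs with $s\in\mathcal S$ in cell $c$, clean or not. This number is fixed by $\mathcal U$. Given $\bar A_{i,s-k-1}$, decision $(i,s)$ is clean with probability at least $p_*=\min(a,q)q^{k-1}$. Some residue class of periods modulo $k$ contains at least $n_c/k$ of the pairs. Within that class, the number of clean decisions stochastically dominates a binomial count with success probability $p_*$. Chernoff's bound gives

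$$
P\{D_c<p_*n_c/(2k)\}\le\exp\{-p_*n_c/(8k)\}.
$$

This is at most $e^{-\ell}$ if $n_c\ge8k\ell/p_*$. Therefore, on an event $\mathcal E$ of probability at least $1-3/N$,

$$
0\le1-\pi_{is}/\hat\pi_c\le\delta_c:=C\big(\eta+\sqrt{\ell/n_c}\big)
$$

in every nonempty cell. For cells with $n_c<8k\ell/p_*$, this holds because $C$ can be chosen so that $\delta_c\ge1$.

**Step 3: Weights.** Let $c(i,s)$ denote the cell of $(i,s)$, and define

$$
\Gamma_{it}=\min\Big\{1,\sum_{s\in\mathcal S,\ t^-<s\le t}\delta_{c(i,s)}\Big\}.
$$

These numbers are fixed by $\mathcal U$, and $0\le W-\hat W\le W\Gamma$ on $\mathcal E$. Each period lies in at most $\min(m,H)$ windows. Moreover, $\sum_cn_c\le N'$ and $\min(m,H)N'/N\le2m$. By the Cauchy–Schwarz inequality,

$$
\operatorname{avg}\Gamma\le\frac{\min(m,H)}N\sum_cn_c\delta_c\le Cm\big(\eta+\sqrt{K\ell/N}\big). \tag{12}
$$

For any $x_{it}\in[0,1]$ fixed by $\mathcal U$, we have on $\mathcal E$

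$$
|\operatorname{avg}x(\hat W-1)|\le|\operatorname{avg}x(W-\bar W)|+\operatorname{avg}(1-\bar W)+\operatorname{avg}\Gamma+|\operatorname{avg}\Gamma(W-\bar W)|. \tag{13}
$$

By (9), (10) and (12), the right side has second moment at most $CR$. Take $x=Y(0)$. Clipping cannot increase the error, and $|\hat\mu-\mu|\le1$ off $\mathcal E$. This proves (3).

**Step 4: The interval.** On the event (11), we have $\hat W\le W$. Since $\bar W\le1$,

$$
\underline\mu\le\mu+\operatorname{avg}Y(0)(W-\bar W),\qquad
\overline\mu\ge\mu-\operatorname{avg}\{1-Y(0)\}(W-\bar W).
$$

By (10) and Chebyshev's inequality, each of the two averages exceeds $z$ with probability at most $\alpha/2$. Neither (10) nor (11) uses $a>0$, so coverage holds as stated. The length is at most $\min\{1,|1-\operatorname{avg}\hat W|\}+2z$. Applying (13) with $x=1$ bounds its expectation. ∎

### A.3 Proof of Proposition 3

We construct two laws, indexed by $\omega=\pm1$, whose mean control outcomes differ at selected target periods. A martingale moves this difference onto histories in which the target outcome is unobserved. It can do so on every history except one that stays clean throughout the window.

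Fix $m\ge1$ and a nonempty set $\mathcal T$ of target periods in $[\max(B,m),T]$, spaced at least $L=m+k$ apart. The window of a target $t$ consists of the decisions $t-m<s\le t$. Within it, set

$$
\gamma_s=\gamma\rho^{(t-s)/2},\quad\lambda_s=\lambda\rho^{(t-s)/2},\qquad
\gamma=\frac{\min(1-a,1-q)}4,\quad\lambda=\frac{1-\sqrt\rho}{4k}.
$$

Outside all windows, set $\gamma_s=0$. Let $\epsilon=\epsilon_0\rho^m$, where $\epsilon_0\le1/8$ is a small constant chosen below.

**Step 1: A reference chain.** Let $P_0$ be the law of treatment under which, given $J_{s-1}=j$, the probability of $A_s=0$ is $q_j+\gamma_s$ for $j<k$ and $q$ for $j=k$. For a target $t$ and $t-m\le s\le t$, define

$$
h_s(j)=P_0(J_s,\dots,J_t<k,\ A_t=1\mid J_s=j).
$$

Then $h_t(j)=\mathbf 1\{j=0\}$, and (6) gives $h_s(j)\le C\rho^{t-s}$.

Compare $P_0$ with the chain whose probabilities are exactly $q_j$. Within a window, each path has at least $\prod_{u\ge0}(1-\rho^{u/2}/4)>0$ times its probability under that chain. Apply (7) through period $t-1$, and then require treatment at $t$. This gives

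$$
h_s(j)\ge C^{-1}\rho^{t-s}\qquad(s<t,\ j<k).
$$

**Step 2: The martingale.** Let $s_*$ be the first $s\in[t-m,t]$ with $J_s<k$, and set $s_*=\infty$ if there is none. If $s_*=t$, then $J_t=0$. Thus $h_{s_*}(J_{s_*})\ge C^{-1}\rho^m$ whenever $s_*$ is finite. Define

$$
M_s=
\begin{cases}
\epsilon,&s\le s_*,\\[4pt]
\epsilon\,\dfrac{h_s(J_s)}{h_{s_*}(J_{s_*})}\,\mathbf 1\{J_{s_*},\dots,J_s<k\},&s>s_*.
\end{cases}
$$

This is a $P_0$-martingale on $t-m\le s\le t$, with three properties.

- (a) It does not change at a clean decision. Such a decision either has $s\le s_*$ or follows absorption at zero.
- (b) It satisfies $0\le M_s\le C\epsilon_0\rho^{t-s}$.
- (c) If $A_t=0$, then $M_t=\epsilon\mathbf 1\{s_*=\infty\}$. The event $\{s_*=\infty\}$ has probability at most $q^m$. It has probability zero if $t=m$, because $J_0=0$.

**Step 3: The two laws.** Set all treated outcomes to zero. For each nontarget period $u$ with $1-k\le u\le T$, draw $k$ independent uniform signs $\zeta_{u,1},\dots,\zeta_{u,k}$. Encode them in $Y_u(0)$ as one of the $2^k$ equally spaced points from $0$ to $1$.

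At a target $t$, put $Y_t(0)=(1+Z_t)/2$. Given the signs, the $Z_t\in\{-1,1\}$ are independent, with means

$$
\omega\epsilon+\sum_{s=t-m+1}^t\lambda_s\sum_{l=1}^k\zeta_{s-l,l}. \tag{14}
$$

The double sum is at most $1/4$ in absolute value. The spacing of the targets ensures that it involves only nontarget periods, and that different targets use disjoint signs.

Decisions follow $P_0$, except for those in a window that are not clean. For such a decision $s$, put $l=J_{s-1}+1$ and assign treatment with probabilities

$$
P_0(A_s\mid\bar A_{s-1})\Big\{1+\omega\,\zeta_{s-l,l}\,\frac{M_s-M_{s-1}}{\lambda_s}\Big\}. \tag{15}
$$

These sum to one because $M$ is a martingale. By (b), for small $\epsilon_0$ they differ from the $P_0$ probabilities by at most $\gamma_s$. The probability of $A_s=0$ therefore lies in $[q_j,1-2\gamma]$, where $j=J_{s-1}$. Sampling units independently gives laws with all the properties listed in the proposition.

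**Step 4: The observed laws.** Fix a treatment path. The sign used in (15) is unobserved, because $A_{s-l}=1$. Different decisions use different signs.

Multiply the factors (15) by the probability of $Z_t=z$ from (14), and average over the unobserved signs. Expression (14) is linear in the signs, so only the constant term and the terms containing one squared sign survive. Apart from the $P_0$ factors, the result for target $t$ is

$$
\frac12\Big[1+z\Big\{V_t+\omega\epsilon+\omega\sum_{s=t-m+1}^t(M_s-M_{s-1})\Big\}\Big]
=\frac12\{1+z(V_t+\omega M_t)\}.
$$

Here $V_t$ is the contribution of the observed signs to (14), and property (a) lets the sum run over the entire window.

Under both laws, therefore, treatment follows $P_0$ and the observed signs are uniform. Given these, the $Z_t$ are independent with means $V_t+\omega M_t$. We observe $Z_t$ only when $A_t=0$. By (c), its law then depends on $\omega$ only when $s_*=\infty$, where the divergence is at most $6\epsilon^2$. Consequently,

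$$
\mathrm{KL}(P_+,P_-)\le6n|\mathcal T|\epsilon^2q^m . \tag{16}
$$

**Step 5: The risk.** The two expectations of $\mu$ differ by $\Delta=\epsilon|\mathcal T|/H$. The target outcomes are independent of one another, as are the nontarget outcomes, so $\operatorname{Var}(\mu)\le1/N$. Whenever the divergence is at most $1/8$, the two-point bound gives

$$
\max_\omega\mathbb E_\omega(\tilde\mu-\mu)^2\ge\frac{3\Delta^2}{64}-\frac1N . \tag{17}
$$

We use two choices. First, take $m=B$ and $\mathcal T=\{B\}$. By (c) the observed laws coincide, and $\Delta=\epsilon_0\rho^B/H$.

Second, if $T\ge m_N$, take $m=m_N$ and $\mathcal T=\{T,T-L,\dots\}\cap[\max(B,m),T]$. Then (16) is at most $6\epsilon_0^2\le1/8$. Also $|\mathcal T|\ge1$ and $H\le2L|\mathcal T|$, so

$$
\Delta\ge\frac{\epsilon_0\rho^{m_N}}{\min(H,2L)}\ge\frac{N^{-\kappa/2}}{C\min(H,\log N)} .
$$

If $T<m_N$, the first choice already attains this order, because $B,H<m_N$.

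Use whichever choice gives the larger $\Delta$. Since $\kappa<1$, the term $1/N$ in (17) is negligible for $N\ge N_0$. ∎

### A.4 Proof of Proposition 4

**Part (i).** By (4), the intervals

$$
\Big[\frac{1-\sqrt{\Lambda p}}{G(p)},\ \frac{1+\sqrt{\Lambda p}}{G(p)}\Big],\qquad p\in I,
$$

intersect pairwise. They therefore have a common point $b$. Put $u(p)=bG(p)/p$ and $w(p)=\{1-bG(p)\}/p$. Both functions are Lipschitz, and $\sqrt p\,|w(p)|\le\sqrt\Lambda$. Fix $\vartheta\in(\sqrt\Lambda,1)$. There is a $\delta>0$ such that $\sqrt p\,|w(p')|\le\vartheta$ whenever $p,p'\in I$ and $|p-p'|\le\delta$.

Split the units into two halves, with $n'=\lfloor n/2\rfloor$ in the first. Put $D_0=\lceil\log^2n\rceil$ and $m=\min(T,D_0)$. For $T-m<t\le T$, let $D_{ty}$ count the first-half units with $A_{t-1}=0$ and $Y_{t-1}=y$.

- If $D_{ty}\ge D_0$, let $\hat p$ be the fraction of these units with $A_t=0$, projected onto $I$. Set $\hat u_t(y)=u(\hat p)$, $\hat w_t(y)=w(\hat p)$ and $e_{ty}=|\hat p-p_t(y)|$.
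- Otherwise, set $\hat u_t(y)=\hat w_t(y)=0$ and $e_{ty}=1$.

By Hoeffding's inequality, outside an event of probability at most $2m|\mathcal Y|e^{-2D_0\delta^2}\le C/n$,

$$
\sqrt{p_t(y)}\,|\hat w_t(y)|\le\vartheta\quad\text{for all }t,y. \tag{18}
$$

For each second-half unit, start from $\phi_{T-m}=0$ and run the estimated version of (5):

$$
\phi_t=R_t\{b(1-R_{t-1})+R_{t-1}(\hat u_t+\hat w_t\phi_{t-1})\}.
$$

Here and below, $p_t$, $\hat u_t$ and $\hat w_t$ are evaluated at $Y_{t-1}(0)$. The estimator is the second-half mean of $\phi_TY_T$, clipped to $[0,1]$.

Condition on a first half satisfying (18) and on the potential outcomes of one second-half unit. Because $\phi_{t-1}=0$ unless $R_{t-1}=1$,

$$
\|\phi_t\|_2\le C+\sqrt{p_t}\,|\hat w_t|\,\|\phi_{t-1}\|_2\le C+\vartheta\|\phi_{t-1}\|_2 .
$$

Thus $\mathbb E\phi_T^2\le C$. Direct calculation also gives

$$
\mathbb E[\phi_t\mid\bar A_{t-1}]-1=p_t\hat w_t(\phi_{t-1}-1)+p_t\{\hat u_t-u(p_t)\}R_{t-1}+p_t\{\hat w_t-w(p_t)\}.
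$$

It follows that

$$|\mathbb E\phi_t-1|\le\vartheta|\mathbb E\phi_{t-1}-1|+Ce_{t,Y_{t-1}(0)}.$$

Iterate this inequality and average over the potential outcomes. Writing $P_{ty}=P\{Y_{t-1}(0)=y\}$, the bias before clipping is at most

$$
\vartheta^m+C\sum_{t=T-m+1}^T\vartheta^{T-t}\sum_yP_{ty}e_{ty}. \tag{19}
$$

For $t\ge2$, the count $D_{ty}$ is binomial with $n'$ trials and success probability $P'\ge P_{ty}/C$. For such a count $D$,

$$
\mathbb E\frac1{D+1}\le\frac1{n'P'},\qquad
\mathbb E\frac1{(D+1)(D+2)}\le\frac1{(n'P')^2}.
$$

Treating the cases $D_{ty}\ge D_0$ and $D_{ty}<D_0$ separately gives

$$
P_{ty}^2\,\mathbb Ee_{ty}^2\le C(n^{-1}+D_0^2n^{-2})\le C/n .
$$

A term with $t=1$, if present, contributes at most $C\vartheta^T$ to (19). By Minkowski's inequality, the $L^2$ norm of (19) is at most $C(n^{-1/2}+\vartheta^T)$. The conditional variance is at most $C/n$, and failure of (18) contributes at most $C/n$. This proves part (i).

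**Part (ii).** Let $p,p'$ attain the maximum in (4). Use binary control outcomes, treated outcomes equal to zero, and the same function $p_t=f$ in every period, with $f(0)=p$ and $f(1)=p'$. Define a signed measure on $\{0,1\}$ by

$$
\xi(0)=\frac{G(p')}{G(p')-G(p)},\qquad\xi(1)=\frac{-G(p)}{G(p')-G(p)}.
$$

It satisfies

$$
\sum_y\xi(y)=1,\qquad\sum_y\xi(y)G\{f(y)\}=0 .
$$

Moreover, $\nu_1=r|\xi|$ and $\nu_2=\sqrt{\Lambda f}\,|\xi|$ are probability measures.

Let $m=\min\{T,\lceil\log n/\log(\Lambda/r^2)\rceil\}$, $\epsilon=r^m/16$ and $\nu=(\nu_1^{\otimes m}+\nu_2^{\otimes m})/2$. Write $\mathbf y=(Y_{T-m}(0),\dots,Y_{T-1}(0))$ and $Z=2Y_T(0)-1$. Set all earlier outcomes to zero, and define

$$
P_\omega(\mathbf y,z)=\tfrac12\{\nu(\mathbf y)+\omega z\epsilon\,\xi^{\otimes m}(\mathbf y)\},\qquad\omega=\pm1 .
$$

These are probability measures, because $\epsilon|\xi^{\otimes m}|\le\nu/8$. Their values of $\mathbb E[Y_T(0)]$ differ by $\epsilon$. We compare the observed laws on three kinds of history.

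- If $A_T=1$, then $Z$ is unobserved. Summing over $z$ removes the perturbation.
- Suppose $A_T=0$ and some period in $[T-m,T-1]$ is treated. Let $s$ be the last such period. The unobserved value $y_s$ enters the assignment probabilities only through the factor $G\{f(y_s)\}$ for $A_{s+1}=0$. Summing over $y_s$ removes the perturbation.
- The remaining histories have $A_{T-m}=\dots=A_T=0$. Their probability given $\mathbf y$ is $\prod_sf(y_s)$ times a factor that does not depend on $\mathbf y$. These factors sum to at most one.

If $m=T$, the third kind cannot occur, because $A_0=1$, and the observed laws coincide. Otherwise, using $P_-(\mathbf y,z)\ge\nu_2^{\otimes m}(\mathbf y)/8$, the chi-squared divergence for one unit is at most

$$
16\epsilon^2\Big\{\sum_y\frac{f(y)\xi(y)^2}{\nu_2(y)}\Big\}^m=16\epsilon^2\Lambda^{-m}\le\frac1{16n}.
$$

In either case, the Kullback–Leibler divergence for $n$ units is at most $1/16$. The two-point bound gives

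$$
\mathcal R_{n,T}\ge3\epsilon^2/32\ge C^{-1}n^{-\kappa'} . \qquad\blacksquare
$$
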